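# Quartic Photon Blockade and Its Limits in Tavis-Cummings Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that tuning the emitters of a Tavis-Cummings system to two different frequencies lowers $g^{(2)}(0)$ from order $g^{-2}$ to order $g^{-4}$ in the coupling $g$, at finite brightness, for every emitter number $N\ge2$. We prove this quartic law for the full master equation, including drives that saturate the polariton. At weak drive we also bound the blockade of an arbitrary ensemble: $g^{(2)}(0)$ can vanish only if $4g^2\ge\gamma(\kappa+\gamma)$ and the transmission is at most $\kappa^2/(2\kappa+\gamma)^2$. Both thresholds are sharp, and above this transmission the exponent four is optimal.

## I. Introduction

Photon blockade turns coherent light into antibunched light. It can arise from an anharmonic spectrum [1] or from interference between excitation paths [2]. Marinelli *et al.* observed the first kind in a Tavis-Cummings (TC) system of up to three transmons tuned to a common frequency [3]. The weak-drive statistics of identical emitters are known exactly [4]. Radulaski *et al.* found numerically that two nonidentical emitters can give a deeper, subradiant blockade [5]. Trivedi *et al.* extended this study to many emitters and reported a trade-off between purity and transmission [6].

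Anharmonicity and interference have been combined for two qubits with a dipole-dipole interaction [7], and for two qubits of which one is tuned to the cavity [8]. Two-photon couplings allow collective enhancement [9,10]. A fourth-power dependence of $g^{(2)}(0)$ on the nonlinearity has been obtained by mixing the outputs of two cavities [11] and by using a three-body interaction [12]. In Ref. [12] this law holds at weak drive, while the exponent fitted at finite drive lies between two and four.

Here we keep the ordinary TC interaction and a single cavity drive, and vary only the frequencies. We derive limits that hold for every emitter number and every distribution of frequencies, couplings and linewidths. We then construct tunings that reach the limiting exponent for every $N\ge3$, give a quartic tuning for $N=2$, and prove that the quartic law survives at finite drive. The idea of combining the two mechanisms is due to earlier work [7,8]. To our knowledge, the general bounds, the construction for all $N$ and the finite-drive proof are new. All results are analytical.

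## II. Photon blockade

In the frame of the drive, with $\hbar=1$,

$$H=\Delta_c a^\dagger a+\sum_{j=1}^N\left[\Delta_j\sigma_j^+\sigma_j^-+g_j(a^\dagger\sigma_j^-+a\sigma_j^+)\right]+\eta(a+a^\dagger). \tag{1}$$

The jump operators $c$ are $\sqrt\kappa\,a$ and $\sqrt{\gamma_j}\,\sigma_j^-$, and $\kappa,\gamma_j,g_j>0$. The master equation is

$$\dot\rho=-K\rho-\rho K^\dagger+\sum_c c\rho c^\dagger,\qquad K=iH+\tfrac12\Gamma,\qquad \Gamma=\sum_c c^\dagger c. \tag{2}$$

Let $\hat n$ count excitations and let $P_n$ project onto $\hat n=n$. Blockade is measured by the steady-state value of $g^{(2)}(0)=\langle a^{\dagger2}a^2\rangle/\langle a^\dagger a\rangle^2$, whose limit as $\eta\to0$ we call $g^{(2)}_{\rm w}$. Brightness is measured by the transmission $T=\lim_{\eta\to0}\kappa^2\langle a^\dagger a\rangle/4\eta^2$, which equals one for an empty resonant cavity.

We use one known fact [4,13]. The leading term in $\eta$ of the steady-state block $P_m\rho P_n$ is $|\psi_m\rangle\langle\psi_n|$, where

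$$\psi_0=|0\rangle,\qquad K|_{\eta=0}\,\psi_n=-i\eta\,a^\dagger\psi_{n-1}. \tag{3}$$

## III. Two-photon amplitude of nonidentical emitters

Define

$$d=\frac\kappa2+i\Delta_c,\qquad e_j=\frac{\gamma_j}2+i\Delta_j,\qquad w_j=\frac{g_j^2}{e_j},\qquad \ell=d+\sum_jw_j .$$

Supp. Sec. S1 shows that $T=\kappa^2/4|\ell|^2$ and $g^{(2)}_{\rm w}=|\mathcal G|^2$, where $\mathcal G$ and auxiliary amplitudes $y_j$ solve

$$(d+e_j-w_j)\,y_j+\sum_k\frac{g_k^2\,(y_j-y_k)}{e_j+e_k}=w_j\,\mathcal G, \tag{4}$$

$$\ell\,\mathcal G+\sum_jw_jy_j=\ell. \tag{5}$$

Equation (4) describes a network whose links are all dissipative, because ${\rm Re}\,(e_j+e_k)^{-1}>0$. Only the single-emitter terms $-w_j$ can offset this loss. This is the origin of our bounds.

For identical emitters the links drop out, and we recover the known result [4]

$$\frac1{\mathcal G}=1+\frac{Nw^2}{\ell\,(d+e-w)}. \tag{6}$$

The resonant polariton drive of Ref. [3] has $\Delta_c=\Delta_j=\sqrt N g$. At large $g$ it gives

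$$g^{(2)}_{\rm w}\simeq\frac{(2N+1)^2(\kappa+\gamma)^2}{4Ng^2}. \tag{7}$$

No common emitter frequency improves on this $g^{-2}$ law while $T$ stays bounded away from zero (Supp. Sec. S2).

## IV. Results

We begin with the limits. Set $g=\max_jg_j$, $\gamma=\min_j\gamma_j$, $\tau=\sqrt T$ and

$$C'=\frac{4g^2}{\gamma(\kappa+\gamma)} .$$

**Result 1 (limits for any ensemble).** *The following hold for every $N$ and all frequencies.*

*(a) If $C'<1$, then*

$$\sqrt{g^{(2)}_{\rm w}}\ \ge\ \frac{1-C'}{1-C'\tau}. \tag{8}$$

*Identical emitters with $\Delta_c=\Delta_j=0$ attain equality for every $N$.*

*(b) If $\tau>\kappa/(2\kappa+\gamma)$, then*

$$\frac1{\sqrt{g^{(2)}_{\rm w}}}\ \le\ 1+\frac{4g^2\,\tau(1-\tau)}{\gamma\,[(2\kappa+\gamma)\tau-\kappa]}. \tag{9}$$

*In particular, $g^{(2)}_{\rm w}=0$ requires both $C'\ge1$ and $T\le\kappa^2/(2\kappa+\gamma)^2<1/4$. One resonant emitter with $C'=1$ attains both thresholds.*

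The proof is in Supp. Sec. S2. Neither bound contains $N$. A large collective coupling therefore cannot replace single-emitter cooperativity, however the frequencies are arranged.

Equation (9) allows a $g^{-4}$ law. To reach it, take equal couplings $g$ and linewidths $\gamma$, and split the emitters into groups of sizes $N_1$ and $N_2$. Give group $j$ the detuning $g\delta_j$, with $\delta_1>0>\delta_2$, and set $\Delta_c=gD$. Define

$$S=\delta_1+\delta_2,\qquad A_j=D+\delta_j+\frac1{\delta_j},\qquad R=\frac{N_1}{\delta_1^2}+\frac{N_2}{\delta_2^2}.$$

We call $(D,\delta_1,\delta_2)$ a *quartic tuning* if $S\neq0$ and

$$D=\frac{N_1}{\delta_1}+\frac{N_2}{\delta_2},\qquad F\equiv SA_1A_2-N_1A_1-N_2A_2=0. \tag{10}$$

The first condition puts the drive on resonance with the middle polariton. The second cancels the two-photon amplitude of the lossless system. From here on, $g\to\infty$ with the tuning, $N$, $\kappa$ and $\gamma$ fixed.

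**Result 2 (quartic blockade).** *At any quartic tuning,*

$$T\to\frac{\kappa^2}{(\kappa+R\gamma)^2},\qquad g^{(2)}_{\rm w}=O(g^{-4}).$$

*If $N_1>N_2\ge1$, a quartic tuning exists for every $R>0$. Hence one exists for every $N\ge3$ and every limiting transmission in $(0,1)$. For $N=2$ a quartic tuning is*

$$\Delta_c=-g,\qquad \Delta_{1,2}=\frac{1\pm\sqrt7}{3}\,g, \tag{11}$$

*with $R=4$ and*

$$g^{(2)}_{\rm w}=\frac{(\kappa+4\gamma)^2(16\kappa+33\gamma)^2}{16\,g^4}+O(g^{-5}). \tag{12}$$

The proof is in Supp. Sec. S3. Together with Eq. (9), this determines the optimal exponent. For $N\ge3$ and $\kappa^2/(2\kappa+\gamma)^2<T_0<1$, the infimum of $g^{(2)}_{\rm w}$ over all frequencies with $T\ge T_0$ is $\Theta(g^{-4})$.

Quantum jumps often spoil interference blockade as the drive grows [13]. Here they leave the exponent unchanged.

**Result 3 (finite drive).** *For $N=2$ take the tuning (11). For $N\ge3$ take $N_1>N_2\ge1$ and the quartic tunings of Supp. Sec. S5, which have arbitrarily small $R$. Then, for every fixed $\eta>0$, every steady state of Eq. (2) satisfies*

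$$\langle a^\dagger a\rangle=\frac{4\eta^2}{(\kappa+R\gamma)^2+8(1+R)\eta^2}+O(g^{-1}),\qquad g^{(2)}(0)=O(g^{-4}). \tag{13}$$

The proof, in Supp. Secs. S4 and S5, uses no photon-number cutoff. For $N\ge3$ the limiting photon number can be brought arbitrarily close to $1/2$.

## V. Discussion

The tuning (11) uses only frequency control, which the device of Ref. [3] provides. For its quoted rates, $g=13.2$ MHz and $\kappa\approx\gamma\approx0.1$ MHz, the leading term of Eq. (12) is $1.2\times10^{-5}$, at $T\simeq1/25$. Equation (7) gives $7.2\times10^{-4}$ for two resonant emitters, at $T\simeq1/4$. These figures refer to ideal two-level emitters at weak drive, without the witness qubit. The cancellation acts on the two-photon Fock state and does not empty the two-excitation manifold, so it is best tested through field correlations.

Result 1 bears on the defect ensembles that motivate Refs. [3,6]. In this model, at weak drive, emitters with $C'\ll1$ cannot produce deep blockade in any number. The two thresholds for perfect blockade also hold for transmons of finite anharmonicity (Supp. Sec. S2).

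Several questions remain open. The prefactors in Results 2 and 3 are not optimized, and we do not claim that they are uniform in $N$, $R$ or $\eta$. Optimality of the exponent is proved only at weak drive. Pure dephasing, thermal photons, direct emitter drives and delayed correlations lie outside our analysis.

---

# Supplementary Information

## S1. Derivation of the network equation

Let $v_j=g_j/e_j$. The first step of Eq. (3) gives

$$\psi_1=\alpha\Big(a^\dagger-i\sum_jv_j\sigma_j^+\Big)|0\rangle,\qquad \alpha=-i\eta/\ell,$$

so $T=\kappa^2/4|\ell|^2$. Write

$$\psi_2=\alpha^2\Big[\tfrac12\mathcal G\,a^{\dagger2}-i\sum_jv_j\xi_j\,a^\dagger\sigma_j^+-\sum_{j<k}v_jv_k\zeta_{jk}\,\sigma_j^+\sigma_k^+\Big]|0\rangle .$$

Then $g^{(2)}_{\rm w}=|\mathcal G|^2$. For later use we solve $K|_{\eta=0}\psi_2=\mu\alpha\,a^\dagger\psi_1$ for general $\mu$. Equation (3) is the case $\mu=\ell$.

The coefficients of $a^{\dagger2}$, $a^\dagger\sigma_j^+$ and $\sigma_j^+\sigma_k^+$ give, respectively,

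$$d\,\mathcal G+\sum_kw_k\xi_k=\mu, \tag{S1}$$

$$(d+e_j)\xi_j-e_j\mathcal G+\sum_{k\ne j}w_k\zeta_{jk}=\mu, \tag{S2}$$

$$\zeta_{jk}=\xi_k+\frac{e_k(\xi_j-\xi_k)}{e_j+e_k}. \tag{S3}$$

Insert Eq. (S3) into Eq. (S2) and subtract Eq. (S1):

$$(d+e_j)(\xi_j-\mathcal G)+\sum_k\frac{g_k^2(\xi_j-\xi_k)}{e_j+e_k}=w_j\xi_j. \tag{S4}$$

With $y_j=\xi_j-\mathcal G$, Eq. (S4) is Eq. (4), and Eq. (S1) is Eq. (5) with right-hand side $\mu$.

The solution is unique, because $K+K^\dagger=\Gamma$ is positive definite for $\hat n\ge1$. The algebra also remains valid without losses, provided no $e_j$ or $e_j+e_k$ vanishes.

## S2. Bounds for an arbitrary ensemble

### A. Proof of Result 1

Put

$$W=\sum_j{\rm Re}\,w_j,\qquad \theta=\frac{2\max_j{\rm Re}\,w_j}{\kappa+\gamma}.$$

Each ${\rm Re}\,w_j=\gamma_j|v_j|^2/2$ is positive and at most $2g^2/\gamma$. Also $W={\rm Re}\,\ell-\kappa/2\le|\ell|(1-\tau)$, with $|\ell|=\kappa/2\tau$. Therefore

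$$\theta\le\min\Big\{C',\ \frac{\kappa(1-\tau)}{(\kappa+\gamma)\tau}\Big\},\qquad \|v\|^2\equiv\sum_j|v_j|^2\le\frac{2|\ell|(1-\tau)}{\gamma}. \tag{S5}$$

The hypothesis of either part of Result 1 thus implies $\theta<1$.

Multiply Eq. (4) by $g_j^2y_j^*$, sum over $j$ and take the real part:

$$\sum_jg_j^2\Big(\frac{\kappa+\gamma_j}2-{\rm Re}\,w_j\Big)|y_j|^2+\frac12\sum_{j,k}g_j^2g_k^2\,|y_j-y_k|^2\,{\rm Re}\frac1{e_j+e_k}={\rm Re}\Big[\mathcal G\sum_jg_j^3v_jy_j^*\Big]. \tag{S6}$$

The double sum is nonnegative. With $\|y\|^2=\sum_jg_j^2|y_j|^2$, the Cauchy-Schwarz inequality gives

$$\tfrac12(\kappa+\gamma)(1-\theta)\,\|y\|\le g^2|\mathcal G|\,\|v\|.$$

Equation (5) gives $|\ell|\,|1-\mathcal G|\le\|v\|\,\|y\|$. Combining these two inequalities with Eq. (S5),

$$|1-\mathcal G|\le|\mathcal G|\,\frac{C'(1-\tau)}{1-\theta}.$$

Hence $\mathcal G\ne0$ and

$$\frac1{|\mathcal G|}\le1+\frac{C'(1-\tau)}{1-\theta}.$$

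The two bounds on $\theta$ in Eq. (S5) give Eqs. (8) and (9).

For identical emitters with $\Delta_c=\Delta_j=0$, we have $w/(d+e)=C'$ and $Nw/\ell=1-\tau$. Equation (6) becomes $\mathcal G=(1-C')/(1-C'\tau)$, which is equality in Eq. (8). At $N=1$ and $C'=1$ it gives $\mathcal G=0$ with $\tau=\kappa/(2\kappa+\gamma)$. ∎

Conversely, identical emitters have $\mathcal G=0$ when $d+e=w$. This equation has real solutions $\Delta_c,\Delta_j$ whenever $C'\ge1$, for every $N$.

### B. Identical emitters

Suppose identical emitters with detuning $\Delta$ have $T\ge T_0>0$. Then $|\ell|\le\kappa/2\sqrt{T_0}$, and Eq. (S5) gives $Ng^2/|e|^2\le R_0\equiv\kappa/(\gamma\sqrt{T_0})$. It follows that $|Nw^2|\le g^2R_0$ and $|\Delta|\ge g\sqrt{N/R_0}-\gamma/2$. Moreover,

$${\rm Im}(d+e-w)={\rm Im}\,\ell+\Delta\left[1+(N+1)g^2/|e|^2\right],$$

so $|d+e-w|\ge|\Delta|-|\ell|$. Since $|\ell|\ge\kappa/2$, Eq. (6) gives $|1/\mathcal G-1|=O(g/\sqrt N)$. Thus $g^{(2)}_{\rm w}$ cannot fall faster than $g^{-2}$.

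### C. Finite anharmonicity

Replace emitter $j$ by a linearly damped oscillator of anharmonicity $-U_j$. Its doubly excited state adds the term $w_j\zeta_{jj}$ to Eq. (S2), with $\zeta_{jj}=2e_j\xi_j/(2e_j-iU_j)$. In Eq. (4), $w_j$ is then replaced by

$$\tilde w_j=w_j-\frac{g_j^2}{e_j-iU_j/2},\qquad {\rm Re}\,\tilde w_j\le{\rm Re}\,w_j .$$

If $\mathcal G=0$ and $\theta<1$, the analogue of Eq. (S6) forces $y=0$, which contradicts Eq. (5). Both thresholds for perfect blockade therefore still hold.

## S3. Quartic tunings

### A. Solution for two groups

The amplitudes $y_j$ are constant on each group. Treat $D,\delta_1,\delta_2$ as independent variables and define

$$E=S\Big(\frac{N_1A_2}{\delta_1^2}+\frac{N_2A_1}{\delta_2^2}\Big)-\Big(\frac{N_1}{\delta_1}+\frac{N_2}{\delta_2}\Big)^2 .$$

A tilde denotes evaluation at $\tilde D=D-i\kappa/2g$ and $\tilde\delta_j=\delta_j-i\gamma/2g$. Equation (4) reads

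$$\Big(\tilde A_1-\frac{N_2}{\tilde S}\Big)y_1+\frac{N_2}{\tilde S}\,y_2=-\frac{\mathcal G}{\tilde\delta_1},$$

together with the same equation with $1\leftrightarrow2$. Equation (5), with right-hand side $\mu$, reads

$$\ell\,\mathcal G-ig\sum_{j=1,2}N_jy_j/\tilde\delta_j=\mu .$$

This $3\times3$ system has determinant $(\ell\tilde F+ig\tilde E)/\tilde S$, and Cramer's rule gives

$$\mathcal G=\frac{\mu\tilde F}{\ell\tilde F+ig\tilde E}. \tag{S7}$$

We claim that $E\ne0$ at every quartic tuning.

First, $D+S\ne0$. Otherwise $A_j=(1-\delta_1\delta_2)/\delta_j$, and the first condition in Eq. (10) gives $F=S(1-\delta_1\delta_2)/\delta_1\delta_2\ne0$.

Next,

$$\delta_1A_1-\delta_2A_2=(\delta_1-\delta_2)(D+S)\ne0,$$

so $A_1$ and $A_2$ do not both vanish. Since $F=0$, neither vanishes, and $S=N_1/A_2+N_2/A_1$. Substituting this into $E$ gives

$$E=\frac{N_1N_2(\delta_1-\delta_2)^2(D+S)^2}{A_1A_2\,\delta_1^2\delta_2^2}\ne0 .$$

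At a quartic tuning $\ell=(\kappa+R\gamma)/2+O(g^{-1})$, which gives the limit of $T$. Expanding $\tilde F$ about $F=0$ in Eq. (S7), with $\mu=\ell$,

$$\mathcal G=-\frac{(\kappa+R\gamma)\left[\kappa\,\partial_DF+\gamma(\partial_{\delta_1}+\partial_{\delta_2})F\right]}{4E\,g^2}+O(g^{-3}). \tag{S8}$$

Thus $g^{(2)}_{\rm w}=O(g^{-4})$.

### B. Existence for $N\ge3$

Let $m=N_1-N_2>0$. Impose the first condition in Eq. (10) and move along the curve of fixed $R$.

At $\delta_1=-\delta_2=u=\sqrt{N/R}$ we have $F=-m[u+(N+1)/u]<0$.

As $\delta_2\to-\infty$, $\delta_1$ decreases to $\sqrt{N_1/R}$ and $A_1$ tends to a positive limit. Hence $F\sim\delta_2^2A_1\to+\infty$.

By continuity $F$ has a zero between these points, and there $S<0$.

### C. The case $N=2$

The tuning (11) has

$$S=\tfrac23,\qquad \delta_{1,2}^{-1}=\frac{-1\pm\sqrt7}{2},\qquad A_{1,2}=\frac{-7\pm5\sqrt7}{6}.$$

Both conditions in Eq. (10) hold, and

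$$R=4,\qquad E=-\tfrac29,\qquad \partial_DF=-\tfrac{32}9,\qquad(\partial_{\delta_1}+\partial_{\delta_2})F=-\tfrac{22}3 .$$

Equation (S8) now gives Eq. (12). This completes the proof of Result 2. ∎

## S4. Finite drive

Write $H=gh+\eta(a+a^\dagger)$, where $h$ is independent of $g$ and conserves $\hat n$. Then

$$K=igh+K_0,\qquad K_0=i\eta(a+a^\dagger)+\Gamma/2 .$$

Call a state *symmetric* if it is invariant under permutations within each group. Let $J_j^+$ be the sum of $\sigma^+$ over group $j$, and put

$$B=a^\dagger-\sum_jJ_j^+/\delta_j .$$

The polariton $\varphi=B|0\rangle$ has squared norm $1+R$ and spans the kernel of $h$ at $\hat n=1$.

We need three properties.

1. On symmetric states with $\hat n=2$, $h$ is invertible and $a^2h^{-1}a^\dagger\varphi=0$.
2. The $\hat n=1$ space has an eigenbasis $\varphi_\beta$, with eigenvalues $\epsilon_\beta$, such that $h-\epsilon_\beta$ is invertible on an invariant subspace containing $a^\dagger\varphi_\beta$. The basis includes a basis of the symmetric states, and for those vectors the subspace is the symmetric one.
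3. On symmetric states with $\hat n=3$, $h$ is invertible.

Property 1 holds at every quartic tuning. Indeed, at $\kappa=\gamma=0$ the system leading to Eq. (S7) has determinant $igE/S\ne0$, and $\mathcal G=0$ for every $\mu$. Properties 2 and 3 are verified in Sec. S5.

Let $\rho$ be a steady state. Set $p_n={\rm Tr}\,P_n\rho$, $\|O\|_\rho=({\rm Tr}\,O\rho O^\dagger)^{1/2}$ and $\gamma_0=\min(\kappa,\gamma)$, so that $\Gamma\ge\gamma_0\hat n$.

### A. Population of high manifolds

Stationarity of $\sum_{k<n}P_k$ equates the loss out of manifold $n$ with the drive flux into it from below. By Cauchy-Schwarz, $\gamma_0np_n\le2\eta\sqrt{np_np_{n-1}}$. Hence

$$p_n\le\frac{4\eta^2}{\gamma_0^2\,n}\,p_{n-1}. \tag{S9}$$

All moments of $\hat n$ are therefore finite, which justifies the traces below.

### B. Leakage from a dressed subspace

We combine a Schrieffer-Wolff-type dressing with a Lyapunov estimate.

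**Lemma.** *Let $\Pi$ be a projector that commutes with $h$ and $\hat n$, with $P_0\le\Pi\le P_0+P_1$, and let $\Pi^\perp=1-\Pi$. Let $Y=\Pi^\perp Y\Pi$ have norm $O(g^{-1})$ and range in $\hat n\le3$. Put*

$$V=\Pi+Y,\qquad X=\Pi^\perp-Y,\qquad r=\|XKV\|_\rho+\sum_c\|XcV\|_\rho .$$

*Then $\|P_nX\|_\rho=O(r)$ for $n\le4$.*

*Proof.* Let $\lambda=\min\{1/2,\gamma_0^2/8\eta^2\}$, and let $f=f(\hat n)$ with $f(n)=\sum_{k=1}^n\lambda^k$. We use Hilbert-Schmidt norms and inner products. Put

$$\Psi=X\rho^{1/2},\qquad \Psi_n=P_n\Psi,\qquad x^2=\sum_{n\le4}\|\Psi_n\|^2 .$$

Stationarity of $X^\dagger fX$ reads

$$0=-2\,{\rm Re}\langle\Psi,fXK\rho^{1/2}\rangle+\sum_c\|f^{1/2}Xc\rho^{1/2}\|^2 .$$

Since $V+X=1$ and $Yh\Psi=0$,

$$XK\rho^{1/2}=\Pi^\perp K\Psi-YK_0\Psi+XKV\rho^{1/2},$$

$$Xc\rho^{1/2}=\Pi^\perp c\Psi-Yc\Psi+XcV\rho^{1/2}.$$

In each line the last two terms have norm $O(x/g+r)$. Their range lies in $\hat n\le4$ in the first line and in $\hat n\le3$ in the second. Using also $\Pi^\perp f\Pi^\perp\le f$,

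$$0\le-2\,{\rm Re}\langle\Psi,fK\Psi\rangle+\sum_c\langle c\Psi,fc\Psi\rangle+O(x^2/g+rx+r^2). \tag{S10}$$

The large term $igh$ drops out because $[h,f]=0$. Each jump lowers $\hat n$ by one, so the two explicit terms are at most

$$\sum_{n\ge1}\lambda^n\left(-\gamma_0n\|\Psi_n\|^2+2\eta\sqrt n\,\|\Psi_n\|\,\|\Psi_{n-1}\|\right).$$

Now use

$$2\eta\sqrt n\,\|\Psi_n\|\,\|\Psi_{n-1}\|\le\frac{\gamma_0n}2\|\Psi_n\|^2+\frac{2\eta^2}{\gamma_0}\|\Psi_{n-1}\|^2 .$$

With $\Psi_0=0$ and our choice of $\lambda$, the sum is at most

$$-\frac{\gamma_0}4\sum_n\lambda^n\|\Psi_n\|^2\le-\frac{\gamma_0\lambda^4}4x^2 .$$

For large $g$, Eq. (S10) therefore gives $x=O(r)$. ∎

### C. Mean photon number

Let $\Pi_0$ project onto ${\rm span}\{|0\rangle,\varphi\}$, so that $h\Pi_0=0$. Apply the lemma with

$$\Pi=\Pi_0,\qquad Y=-(igh)^{-1}\Pi_0^\perp K_0\Pi_0 .$$

The inverse acts on symmetric states with $\hat n=1,2$ that are orthogonal to $\varphi$, so it exists by property 1. This choice cancels the order-one part of $XKV$. Also $\Pi_0^\perp c\,\Pi_0=0$. Hence $r=O(g^{-1})$, and with Eq. (S9),

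$$\|\Pi_0^\perp\|_\rho=O(g^{-1}). \tag{S11}$$

Project the stationary master equation onto $\Pi_0$ on both sides. The term containing $g$ vanishes. Up to $O(g^{-1})$, we obtain the Bloch equations of a two-level system with drive amplitude $\eta/\sqrt{1+R}$ and decay rate $(\kappa+R\gamma)/(1+R)$. Its excited state contains $1/(1+R)$ photons. The stationary solution, with Eq. (S9) controlling the higher manifolds, gives the first formula in Eq. (13).

### D. Two-photon moment

Now take $\Pi=P_0+P_1$ and $Y=Y_1/g+Y_2/g^2$. Expanding,

$$XKV=i\eta a^\dagger P_1+i[h,Y_1]+\frac{i[h,Y_2]+M}{g}+O(g^{-2}),$$

where $M=\Pi^\perp K_0Y_1-Y_1K_0\Pi$.

Using property 2, define

$$Y_1|0\rangle=0,\qquad Y_1\varphi_\beta=-\eta\,(h-\epsilon_\beta)^{-1}a^\dagger\varphi_\beta .$$

This cancels the order-one terms.

The range of $M\Pi_0$ consists of symmetric states with $\hat n=2,3$. By properties 1 and 3 we may set $Y_2=ih^{-1}M\Pi_0$. Then

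$$XKV=g^{-1}M(\Pi-\Pi_0)+O(g^{-2}),$$

and Eq. (S11) gives $\|XKV\|_\rho=O(g^{-2})$.

Since each jump lowers $\hat n$ by one, $\Pi^\perp c\,\Pi$, $\Pi^\perp cY_1$ and $Y_1c\,\Pi$ all vanish. Hence $XcV=O(g^{-2})$. The lemma yields $\|P_nX\|_\rho=O(g^{-2})$ for $n=2,3$.

Because $P_3=P_3X+O(g^{-2})$, we have $p_3=O(g^{-4})$. Equation (S9) then gives

$$\sum_{n\ge3}n(n-1)p_n=O(g^{-4}).$$

Finally, property 1 gives $a^2Y_1\Pi_0=0$, so

$$a^2P_2=a^2P_2X+g^{-1}a^2Y_1(\Pi-\Pi_0)+O(g^{-2}).$$

By Eq. (S11), $\|a^2P_2\|_\rho=O(g^{-2})$. Altogether $\langle a^{\dagger2}a^2\rangle=O(g^{-4})$. Since $\langle a^\dagger a\rangle$ has a positive limit, Result 3 follows once properties 2 and 3 are verified.

## S5. Absence of resonances

### A. $N=2$

At the tuning (11), the eigenvalues of $h$ at $\hat n=1$ are $0$, $-2$ and $5/3$. At $\hat n=n\ge2$,

$$\det(h-z)=s\,t\,b_1b_2-(b_1+b_2)\,[nt+(n-1)s],$$

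where

$$s=nD-z,\qquad b_j=(n-1)D+\delta_j-z,\qquad t=(n-2)D+S-z .$$

For $n=2$ and $z=0,-2,5/3$, the determinant equals $-4/9$, $-128/9$ and $-28/3$. For $n=3$ and $z=0$ it equals $-64/3$. Properties 2 and 3 follow.

### B. $N\ge3$: the tunings

Let $m=N_1-N_2>0$ and $\delta_1=u$, with $u$ large. In this section, error terms refer to $u\to\infty$. In Result 3, $u$ is fixed before $g$ grows.

Impose the first condition in Eq. (10). Uniformly for $-2m/u\le S\le0$,

$$N_1/A_2+N_2/A_1=-m/u+O(u^{-3}).$$

By the intermediate value theorem there is a quartic tuning with

$$S=-m/u+O(u^{-3}),\qquad D=O(u^{-1}),\qquad R=O(u^{-2}).$$

Label symmetric states $|q,k_1,k_2\rangle$, with $q$ photons and $k_j$ excitations in group $j$. On each manifold, $h=u(k_1-k_2)+O(1)$.

### C. $N\ge3$: property 2

The eigenvector $\varphi$ is covered by property 1.

The other two symmetric eigenvectors at $\hat n=1$ are close to $|0,1,0\rangle$ and $|0,0,1\rangle$. Each has exactly one nearby symmetric level at $\hat n=2$, obtained by adding a photon. Second-order perturbation theory shifts $|q,k_1,k_2\rangle$ by

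$$\sum_j\frac{k_j(N_j-k_j+1)-q(N_j-2k_j)}{\delta_j}+O(u^{-2}).$$

Adding a photon when group $j$ holds the excitation therefore changes the eigenvalue by $2/\delta_j+O(u^{-2})$, which is nonzero for large $u$.

The remaining eigenvectors are dark states $|s\rangle$ of group $j$, with eigenvalue $\delta_j$. The span of $a^\dagger|s\rangle$, $J_1^+|s\rangle$ and $J_2^+|s\rangle$ is invariant. On it, $h-\delta_j$ is the symmetric one-excitation matrix with $N_j$ replaced by $N_j-2$. Eliminating the emitter amplitudes leaves

$$D-\frac{N_1}{\delta_1}-\frac{N_2}{\delta_2}+\frac2{\delta_j}=\frac2{\delta_j}\ne0,$$

so this matrix is invertible.

### D. $N\ge3$: property 3

Only $|3,0,0\rangle$ and $|1,1,1\rangle$ have $k_1=k_2$ at $\hat n=3$. We construct dressed versions of these two states.

By property 1, there is a nonzero symmetric $\chi$ with $h\chi=\mu a^\dagger\varphi$ and no $|2,0,0\rangle$ component. Let $\chi_1,\chi_2$ be its amplitudes on $|1,1,0\rangle$ and $|1,0,1\rangle$. The $|2,0,0\rangle$ row gives $\mu=\sqrt{N_1}\chi_1+\sqrt{N_2}\chi_2$.

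The block of $h$ with $k_1\ne k_2$ has inverse $O(u^{-1})$. The amplitude of $\chi$ on $|0,1,1\rangle$ therefore cannot vanish, and we normalize it to one. The rows with $k_1\ne k_2$ then give

$$\chi_1=-\frac{\sqrt{N_2}}u+O(u^{-3}),\qquad \chi_2=\frac{\sqrt{N_1}}u+O(u^{-3}),\qquad \mu=O(u^{-3}).$$

The amplitudes on $|0,2,0\rangle$ and $|0,0,2\rangle$ are $O(u^{-2})$.

Define

$$\Phi_1=\frac{B^3|0\rangle}{\sqrt6}=|3,0,0\rangle+O(u^{-1}),\qquad \Phi_2=B\chi=|1,1,1\rangle+O(u^{-1}).$$

The first condition in Eq. (10) gives $[h,B]=2a^\dagger Q$, where $Q=\sum_jk_j/\delta_j$. Hence

$$h\Phi_1=-\sqrt6\,a^\dagger B\sum_j\frac{J_j^+}{\delta_j^2}|0\rangle,\qquad h\Phi_2=\mu a^\dagger B\varphi+2a^\dagger Q\chi .$$

Both vectors have norm $O(u^{-2})$, since $1/\delta_1+1/\delta_2=m/u^3+O(u^{-5})$. Up to $O(u^{-5})$,

$$\langle\Phi_1|h|\Phi_1\rangle=6\sum_j\frac{N_j}{\delta_j^3}=\frac{6m}{u^3},$$

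$$\langle\Phi_2|h|\Phi_2\rangle=2\Big(\frac1{\delta_1}+\frac1{\delta_2}\Big)+4\Big(\frac{\chi_1^2}{\delta_1}+\frac{\chi_2^2}{\delta_2}\Big)=-\frac{2m}{u^3}.$$

The compression of $h$ to the symmetric $\hat n=3$ states orthogonal to $\Phi_1$ and $\Phi_2$ has inverse $O(u^{-1})$. The Schur complement on ${\rm span}\{\Phi_1,\Phi_2\}$ is therefore the Hermitian matrix $\langle\Phi_i|h|\Phi_j\rangle+O(u^{-5})$. Its diagonal entries have opposite signs, so its determinant is negative and $h$ is invertible.

Properties 2 and 3 thus hold for all sufficiently large $u$, which completes the proof of Result 3. ∎
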